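# Counterexamples to Hankel-total-positivity conjectures of Deb–Sokal and Sokal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deb and Sokal conjectured that the $r$th-order quasi-Eulerian cycle polynomials $Q_{r,n}(y)$ are coefficientwise Hankel-totally positive for all $r\ge3$. We disprove this and find the exact threshold: $(Q_{3,n}(y))_{n\ge0}$ is a Stieltjes moment sequence if and only if $y\ge1$. Their weaker conjecture concerns the higher-order Stirling cycle polynomials. For every $r\ge3$, we prove it pointwise for minors of all orders and coefficientwise for minors of order two. We also disprove Sokal's conjecture that the ordered-forest polynomials are coefficientwise Hankel-totally positive. No computer calculation is used.

## 1. Introduction

A sequence of polynomials $(P_n)_{n\ge0}$ is *coefficientwise Hankel-totally positive* if every minor of $(P_{i+j})_{i,j\ge0}$ has nonnegative coefficients. By the theorems of Stieltjes and Gantmacher–Krein (see [8, §1]), a real sequence has all its Hankel minors nonnegative exactly when it is a *Stieltjes moment sequence*, that is, the moment sequence of a positive measure on $[0,\infty)$.

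### Higher-order Stirling polynomials

Let $C_r(n,k)$ count the permutations of $n+(r-1)k$ letters with $k$ cycles, all of length at least $r$. The $r$th-order Stirling cycle polynomials and quasi-Eulerian cycle polynomials are
$$c_{r,n}(x)=\sum_k C_r(n,k)x^k,\qquad Q_{r,n}(y)=\sum_k C_r(n,k)(y-1)^{n-k}.$$
The latter count certain Stirling permutations by consecutive ascents [2, 3]. Deb and Sokal made two conjectures about them.

**Conjecture I** [3, Conjecture 1.3(d)]. For every $r$, the sequence $(c_{r,n}(x))_{n\ge0}$ is coefficientwise Hankel-totally positive.

**Conjecture II** [3, Conjecture 1.9]. For every $r\ge3$, the sequence $(Q_{r,n}(y))_{n\ge0}$ is coefficientwise Hankel-totally positive.

Conjecture II strengthens Conjecture I. Conjecture I is classical for $r=1$ and is proved in [3] for $r=2$. For $r\ge3$, the evidence I know of is computational. In particular, Deb and Sokal verified Conjecture II for the $9\times9$ Hankel matrix when $3\le r\le10$. Chen and Wang [2] settled the log-concavity conjectures for the higher-order Stirling triangles, but did not consider these two conjectures.

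**Theorem 1.** For real $y$, the sequence $(Q_{3,n}(y))_{n\ge0}$ is a Stieltjes moment sequence if and only if $y\ge1$. In particular, the sequence $Q_{3,n}(0)=1,2,34,1844,\dots$ has a negative Hankel minor, and **Conjecture II is false**.

**Theorem 2.** Let $r\ge3$.

1. For every $x\ge0$, the sequence $(c_{r,n}(x))_{n\ge0}$ is a Stieltjes moment sequence.
2. Every $2\times2$ minor of $(C_r(n,k))_{n,k\ge0}$ is nonnegative, and every $2\times2$ minor of $(c_{r,i+j}(x))_{i,j\ge0}$ has nonnegative coefficients.

### Ordered forests

Let $T(t)=\sum_{n\ge1}n^{n-1}t^n/n!$ be the tree function, and define
$$\sum_{n\ge0}F_n^{\rm ord}(x)\frac{t^n}{n!}=\frac1{1-xT(t)}.$$
These polynomials count ordered forests of rooted labelled trees by components. They also count maps $[n]\to[n]$ by cyclic points.

**Conjecture III** (Sokal [8, §6]; see also [9, Conjecture 5.14]). The sequence $(F_n^{\rm ord}(x))_{n\ge0}$ is coefficientwise Hankel-totally positive.

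Zhu [9] proved that its Hankel minors are nonnegative at each $x\ge0$, and that $(F_n^{\rm ord}(x)/n!)$ is coefficientwise Hankel-totally positive. He recently proved [10] that $n!\,[t^n](1-xT(t))^{-y}$ is coefficientwise Hankel-totally positive in $y$ for each fixed $x\ge0$.

**Theorem 3.** For all sufficiently large $n$, the polynomial $\det\big(F^{\rm ord}_{i+j+1}(x)\big)_{0\le i,j<n}$ has a negative coefficient. Thus **Conjecture III is false**.

Setting $y=1$ shows that the theorem of [10] cannot be strengthened to joint positivity in $x$ and $y$.

### Method and scope

Like Chen and Wang [2], we refute a positivity property by combining the exponential formula with a necessary condition of moment type. They use one inequality between power sums. We use conditions that involve all the moments at once.

An idea we take from [2] is to normalize by $(n+(r-1)k)!$ and then strengthen the desired inequality until the recurrence preserves it. This gives Theorem 2(2).

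Our proofs do not locate the first negative minor or coefficient. They leave open Conjecture II for individual $r\ge4$, and the coefficientwise form of Conjecture I for minors of order at least three.

Throughout, $C$ and $c$ without subscripts denote positive constants that may depend on fixed parameters.

## 2. An integral with the right asymptotic series

Fix $r\ge3$, $x\ge0$ and $w\in\mathbb R$, and put $m_n=\sum_kC_r(n,k)x^kw^{n-k}$. For $\zeta>0$ define
$$f(\zeta)=\frac1\zeta\int_{\{s>0:\ \zeta+ws>0\}}\exp\Big(-s-x\int_0^s\frac{u^{r-1}\,du}{\zeta+wu}\Big)\,ds.\tag{1}$$

**Lemma 4.** As $\zeta\to+\infty$, we have the asymptotic expansion $f(\zeta)\sim\sum_{n\ge0}(-1)^nm_n\zeta^{-n-1}$.

*Proof.* The exponential formula gives
$$C_r(n,k)=\frac{(n+(r-1)k)!}{k!}\,[z^n]\Big(\sum_{j\ge1}\frac{z^j}{j+r-1}\Big)^k.\tag{2}$$
Put
$$E(s,t)=\exp\Big(xt\int_0^s\frac{u^{r-1}\,du}{1-wtu}\Big)=\exp\Big(x\sum_{j\ge1}\frac{w^{j-1}t^js^{j+r-1}}{j+r-1}\Big).$$
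Each $[t^n]E(s,t)$ is a polynomial in $s$, and (2) shows that $\int_0^\infty e^{-s}[t^n]E(s,t)\,ds=m_n$.

The integrand of (1) is $e^{-s}E(s,-1/\zeta)\le e^{-s}$. The range $s>\zeta^{1/(2r)}$ therefore contributes less than every power of $1/\zeta$. The same holds for each of the polynomial integrals.

The function $E(s,\cdot)$ is holomorphic and bounded, uniformly in $s\ge0$, on the disc $|t|\le(1+s)^{-r}/(2+2|w|)$. For $s\le\zeta^{1/(2r)}$ and large $\zeta$, Cauchy's estimates bound its Taylor remainder of order $N$ at $t=-1/\zeta$ by $O(\zeta^{-N}(1+s)^{rN})$. Integrating against $e^{-s}$ proves the lemma. ∎

## 3. Proof of Theorem 2

### 3.1. The moment property

The case $x=0$ is trivial. Take $x>0$ and $w=1$, and put $h(\zeta)=\zeta f(\zeta)$. The inner integral in (1) is asymptotic to $s^{r-1}/(r-1)$, locally uniformly in $\zeta$. Hence $h$ is holomorphic on $\mathbb C\setminus(-\infty,0]$. We show that $\operatorname{Im}h\ge0$ in the upper half-plane.

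**Boundedness.** Let $\arg\zeta=\theta\in[0,\pi)$. We may rotate the $s$-contour to any ray of angle $\psi\in[0,\pi/(2r)]$, since the point $-\zeta$ is not crossed and $(r-1)\psi<\pi/2$. The choice $\psi=\pi/(2r)$ extends $h$ continuously to the upper side of $(-\infty,0)$.

Now choose $\psi=\theta/(2r)$. On this ray $\arg(\zeta+u)\in[\psi,\theta]$, while $u^{r-1}du$ has argument $\theta/2$. The inner integral thus has nonnegative real part, and $|h(\zeta)|\le1/\cos\psi\le2$.

**Boundary values.** For $\xi>0$,
$$h(-\xi+i0)=\int_0^{\infty e^{i\pi/(2r)}}e^{\Phi(s)}ds,\qquad \Phi(s)=-s+x\int_0^s\frac{u^{r-1}\,du}{\xi-u}.$$
Let $\Sigma$ be the sector $0<\arg s<\pi/(r-1)$. On its boundary, $\Phi$ behaves as follows.

* On $[0,\xi)$, it is real and convex, with a nondegenerate minimum at some $s_0\in(0,\xi)$.
* As $s\to\xi$, we have $\operatorname{Re}\Phi\to+\infty$.
* On $(\xi,\infty)$, we have $\operatorname{Im}\Phi=\pi x\xi^{r-1}>0$.
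* On the other boundary ray, $\operatorname{Im}\Phi<0$, because there $u^{r-1}<0$ and $\operatorname{Im}\frac{u}{\xi-u}>0$.
* At infinity, $\Phi(s)\sim-xs^{r-1}/(r-1)$.

Follow the steepest-descent path $s(v)$ that enters $\Sigma$ at $s_0$, parametrized by $\Phi(s(v))=\Phi(s_0)-v$. If it meets one of the finitely many critical points, continue along any descending branch. By the list above, the path cannot return to the boundary or escape to infinity at a finite value of $v$. It therefore exists for all $v\ge0$ and stays in $\Sigma$ for $v>0$. The last item shows that $s(v)\to\infty$ with $\arg s(v)\to0$ and $|s(v)|=O(v^{1/(r-1)})$.

We may thus deform the contour to $[0,s_0]$ followed by this path. The first part contributes a real number. Integrating the second by parts gives
$$\operatorname{Im}h(-\xi+i0)=e^{\Phi(s_0)}\int_0^\infty e^{-v}\operatorname{Im}s(v)\,dv>0.$$

**The measure.** The bounded harmonic function $\operatorname{Im}h$ has nonnegative boundary values on $\mathbb R\setminus\{0\}$, so it is nonnegative in the upper half-plane.

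We use a standard representation [7, Theorem 6.2]. If $h$ is holomorphic on $\mathbb C\setminus(-\infty,0]$, nonnegative on $(0,\infty)$, and satisfies $\operatorname{Im}h\ge0$ in the upper half-plane, then
$$\frac{h(\zeta)}\zeta=b+\int_{[0,\infty)}\frac{d\mu(\xi)}{\zeta+\xi}$$
with $b\ge0$ and $\mu$ a positive measure. Here $b=0$ because $h$ is bounded.

Suppose inductively that the moments of $\mu$ of order less than $n$ are $m_0,\dots,m_{n-1}$. Then
$$(-1)^n\zeta^{n+1}\Big(f(\zeta)-\sum_{j<n}(-1)^jm_j\zeta^{-j-1}\Big)=\int\frac{\zeta\,\xi^n}{\zeta+\xi}\,d\mu(\xi).$$
Let $\zeta\to\infty$. Lemma 4 and monotone convergence give $\int\xi^nd\mu=m_n=c_{r,n}(x)$. This proves part 1.

### 3.2. Minors of order two

Write $d=r-1$ and $\nu=n+dk$. The recurrence of [2, 3] is
$$C_r(n+1,k)=\nu\,C_r(n,k)+\nu(\nu-1)\cdots(\nu-d+1)\,C_r(n,k-1).\tag{3}$$
It would suffice to prove that $C_r(n,k)/\nu!$ is log-concave in $k$. Following [2], we prove a stronger statement that is inductive: the sequence
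$$A(n,k)=\Gamma(1+\nu/d)\,\frac{C_r(n,k)}{\nu!}$$
is log-concave in $k$.

For $n,k\ge1$, recurrence (3) becomes
$$A(n+1,k)=\frac{\Gamma((\nu+1)/d)}{\Gamma(\nu/d)}\Big(A(n,k)+\frac1dA(n,k-1)\Big).$$
The gamma quotient is log-concave in $k$, since $(\log\Gamma)''$ is decreasing. Convolution with $(1,1/d)$ preserves log-concavity of nonnegative sequences without internal zeros. Row $1$ has a single nonzero entry, so the statement follows by induction.

Consequently
$$\frac{C_r(n+1,k)}{C_r(n,k)}=\nu\Big(1+\frac{A(n,k-1)}{d\,A(n,k)}\Big)$$
increases with $k$ for $1\le k\le n$. Multiplying these ratios over successive rows gives
$$C_r(n,k)C_r(m,l)\ge C_r(n,l)C_r(m,k)\qquad(n\le m,\ k<l).\tag{4}$$
Outside the range $1\le k<l\le n$, the right side of (4) is zero. This proves the assertion about the triangle.

Next put $U(\nu)=\nu+x(\nu+1)\cdots(\nu+d)$, which is coefficientwise increasing for $\nu\ge0$. By (3), $c_{r,n+1}=\sum_kC_r(n,k)x^kU(n+dk)$. Hence, for $n\le m$,
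$$c_{r,n}c_{r,m+1}-c_{r,n+1}c_{r,m}=\sum_{k,l}C_r(n,k)C_r(m,l)x^{k+l}\big[U(m+dl)-U(n+dk)\big].$$
The terms with $k=l$ have nonnegative coefficients. For $k<l$, pair the terms $(k,l)$ and $(l,k)$, as in [1]. By (4), their sum is coefficientwise at least
$$C_r(n,l)C_r(m,k)x^{k+l}\big[U(m+dl)-U(n+dl)+U(m+dk)-U(n+dk)\big],$$
which has nonnegative coefficients. Every $2\times2$ Hankel minor is a telescoping sum of the differences just considered. ∎

## 4. Proof of Theorem 1

For $y>1$ we have $Q_{3,n}(y)=(y-1)^nc_{3,n}(1/(y-1))$, so Theorem 2(1) applies. The case $y=1$ follows by continuity of the minors.

Now let $y=1-a$ with $a>0$. Suppose that $Q_{3,n}(y)=\int\xi^nd\mu$ for a positive measure $\mu$ on $[0,\infty)$, and put
$$S(\zeta)=\int\frac{d\mu(\xi)}{\zeta+\xi}.$$
Let $f$ be the function (1) with $r=3$, $x=1$ and $w=-a$. We will show that $S=f$, although $f$ is singular at a point where $S$ is holomorphic.

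For $n\ge1$, formula (2) gives
$$C_3(n,k)\le\frac{(3n)!}{n!}\binom{n-1}{k-1}\le8^n(2n)!\binom{n-1}{k-1}.$$
Thus $|Q_{3,n}(y)|\le C^n(2n)!$. Expanding $\cosh(c\sqrt\xi)$ shows that
$$\int e^{c\sqrt\xi}\,d\mu(\xi)<\infty\quad\text{for some }c>0.\tag{5}$$

### Step 1. The singularity of $f$

Substituting $s=\zeta z/a$ in (1) gives
$$f(\zeta)=\frac1a\int_0^1(1-z)^{\zeta^2/a^3}\exp\Big(\frac{\zeta^2}{a^3}\Big(z+\frac{z^2}2\Big)-\frac{\zeta z}a\Big)dz.$$
This formula continues $f$ holomorphically to $\Omega=\{\operatorname{Re}\zeta^2>-a^3\}$. The exponential factor is smooth and nonzero at $z=1$. Therefore
$$|f(i\eta)|\to\infty\qquad\text{as }\eta\uparrow a^{3/2}.\tag{6}$$

Put $z(v)=1-e^{-v}$ and $G(v)=\int_0^vz(u)^2du$. The substitution $z=z(v)$ gives
$$f(\zeta)=\int_0^\infty K(v,\zeta)\,dv,\qquad K(v,\zeta)=\frac1a\exp\Big(-\frac{\zeta^2G(v)}{a^3}-\frac{\zeta z(v)}a-v\Big).$$
The function $K$ is entire in both variables.

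### Step 2. An almost holomorphic substitute for $f$

Choose $\varepsilon\in(0,1)$ so that, for $|v|\le\varepsilon$,
$$|G(v)-v^3/3|\le|v|^3/6,\qquad|z(v)-v|\le|v|/4.$$
For $\zeta=\rho e^{i\theta}$ with $\rho>0$ and $|\theta|\le\pi$, define
$$v_\theta=\varepsilon e^{-2i\theta/3},\qquad F(\zeta)=\int_0^{v_\theta}K(v,\zeta)\,dv.$$
We distinguish the two sides $\theta=\pm\pi$ of the negative axis.

On the segment $v=te^{-2i\theta/3}$, $0\le t\le\varepsilon$, we have $\zeta^2v^3=\rho^2t^3$ and $\operatorname{Re}(\zeta v)\ge\rho t/2$. Hence
$$|K(v,\zeta)|\le C\exp\Big(-\frac{\rho^2t^3}{6a^3}-\frac{\rho t}{4a}\Big).\tag{7}$$
In particular, $|F(\zeta)|\le C\min(1,1/\rho)$.

Only the endpoint $v_\theta$ depends non-holomorphically on $\zeta$, and $|\partial\theta/\partial\bar\zeta|=1/(2\rho)$. So (7) also gives
$$|\partial F/\partial\bar\zeta|\le Ce^{-c\rho^2}/\rho.$$

The jump of $F$ at $\zeta=-\xi$ is the integral of $K(v,-\xi)$ from $v_{-\pi}$ to $v_\pi$. For large $\xi$, put $t_0=a/(2\sqrt\xi)<\varepsilon$. Integrate along the parts $t\ge t_0$ of the two segments, joined by the arc $|v|=t_0$, $2\pi/3\le\arg v\le4\pi/3$. On the segments, (7) bounds the integrand by $Ce^{-\sqrt\xi/8}$. On the arc, $\operatorname{Re}z(v)\le-t_0/4$ and $|G(v)|\le t_0^3/2$, so
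$$|K(v,-\xi)|\le C\exp\Big(\frac{\xi^2t_0^3}{2a^3}-\frac{\xi t_0}{4a}\Big)=Ce^{-\sqrt\xi/16}.$$
The jump is therefore $O(e^{-\sqrt\xi/16})$ on $(0,\infty)$.

Apply the Cauchy–Pompeiu formula on an annulus slit along the negative axis, and let its radii tend to $0$ and $\infty$. Both circle integrals tend to zero. For $\zeta\notin(-\infty,0]$ we obtain
$$F(\zeta)=\int_0^\infty\frac{p(\xi)\,d\xi}{\zeta+\xi}+\int_{\mathbb C}\frac{\sigma(\xi)\,dA(\xi)}{\zeta+\xi},\tag{8}$$
where $dA$ is area measure and, for some fixed $\kappa>0$,
$$|p(\xi)|\le Ce^{-\sqrt\xi/16},\qquad|\sigma(\xi)|\le Ce^{-\kappa|\xi|^2}/|\xi|.\tag{9}$$

### Step 3. Comparison of $F$ with $f$

We claim that
$$|f(\zeta)-F(\zeta)|\le Ce^{-c\rho^2}\qquad(|\theta|\le\pi/4).\tag{10}$$
In the strip $|\operatorname{Im}v|\le\varepsilon$, we have $G(v)=v+O(1)$ as $\operatorname{Re}v\to+\infty$. Since $\operatorname{Re}\zeta^2\ge0$, the integrand decays exponentially there. Cauchy's theorem gives
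$$f(\zeta)-F(\zeta)=\int_0^\infty K(v_\theta+t,\zeta)\,dt.$$

By conjugation we may assume $\theta\le0$. At a point $v=X+iY$ of this horizontal ray, $X>0$ and $0\le Y<1$. Thus $\operatorname{Re}z(v)>0$ and
$$0\le\tan\arg z(v)=\frac{\sin Y}{e^X-\cos Y}\le\frac YX.$$
It follows that $0\le\arg z(v)\le-2\theta/3$. Both $\zeta z(v)$ and $\zeta^2G'(v)=\zeta^2z(v)^2$ therefore have nonnegative real part.

So $\operatorname{Re}(\zeta^2G(v))$ is nondecreasing along the ray, and its initial value is at least $\rho^2\varepsilon^3/6$. Hence $|K(v_\theta+t,\zeta)|\le Ce^{-c\rho^2-t}$, which proves (10).

### Step 4. Comparison of $F$ with $S$

This step is a borderline version of the relative Watson lemma of Malgrange and Ramis [6]. We prove what we need directly.

Define the complex measure $\lambda=\mu-p\,d\xi-\sigma\,dA$ on $\mathbb C$. By (8),
$$S(\zeta)-F(\zeta)=\int\frac{d\lambda(\xi)}{\zeta+\xi}.$$
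By (5) and (9), the integral $\int|\xi|^N|\zeta+\xi|^{-1}d|\lambda|$ is bounded for $\zeta\ge1$, for each $N$. So the right side has the asymptotic expansion $\sum_n(-1)^n\zeta^{-n-1}\int\xi^nd\lambda$ as $\zeta\to+\infty$. By Lemma 4 and (10), the expansion of the left side is zero. Hence **all moments of $\lambda$ vanish**.

The function $\cos(u\sqrt\xi)$ is entire in $u$ and $\xi$. By (5) and (9),
$$u\longmapsto\int\cos(u\sqrt\xi)\,d\lambda(\xi)$$
is holomorphic in a strip about the real axis. Its Taylor coefficients at $0$ vanish, so it vanishes for all real $u$.

For $\tau>0$ and complex $\xi$,
$$e^{-\tau\xi}=\frac1{\sqrt{4\pi\tau}}\int_{\mathbb R}e^{-u^2/(4\tau)}\cos(u\sqrt\xi)\,du.$$
With the cosine replaced by its modulus, the right side is at most $1$ for $\xi\ge0$ and at most $2e^{\tau|\xi|}$ in general. Fubini's theorem therefore gives $\int e^{-\tau\xi}d\lambda=0$ for $\tau>0$. By analytic continuation, this holds whenever $\operatorname{Re}\tau>0$.

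Now integrate the identity
$$\frac{1-e^{-\tau(\zeta+\xi)}}{\zeta+\xi}=\int_0^\tau e^{-t(\zeta+\xi)}dt$$
against $\lambda$. For $\operatorname{Re}\zeta>0$ and $\operatorname{Re}\tau>0$, this yields
$$S(\zeta)-F(\zeta)=e^{-\tau\zeta}\int\frac{e^{-\tau\xi}\,d\lambda(\xi)}{\zeta+\xi}.$$

Take $|\theta|\le\pi/4$, $\rho\ge1$ and $\tau=\kappa\bar\zeta$. The prefactor is $e^{-\kappa\rho^2}$. The part of the integral coming from $\mu-p\,d\xi$ is bounded. For the part coming from $\sigma$, use (9) and
$$|e^{-\tau\xi}|\le e^{\kappa\rho^2/2+\kappa|\xi|^2/2}.$$
The integral $\int e^{-\kappa|\xi|^2/2}|\xi|^{-1}|\zeta+\xi|^{-1}dA$ is bounded for $\rho\ge1$. We conclude that
$$|S(\zeta)-F(\zeta)|\le Ce^{-\kappa\rho^2/2}\qquad(|\theta|\le\pi/4,\ \rho\ge1).\tag{11}$$

### Step 5. The contradiction

The function $D(Z)=S(\sqrt Z)-f(\sqrt Z)$ is holomorphic for $\operatorname{Re}Z>0$. By (10) and (11), $|D(Z)|\le Ce^{-c|Z|}$ for $\operatorname{Re}Z\ge1$.

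If $D$ were not identically zero, its boundedness on this half-plane would force
$$\int_{\mathbb R}\frac{\log|D(1+it)|}{1+t^2}\,dt>-\infty.$$
Our estimate makes this integral $-\infty$. Hence $D\equiv0$.

Thus $S=f$ on the connected set $\Omega\cap\{\operatorname{Re}\zeta>0\}$. By continuity, $S(i\eta)=f(i\eta)$ for $0<\eta<a^{3/2}$. But $\mu$ has mass one, so $|S(i\eta)|\le1/\eta$. This contradicts (6). ∎

## 5. Proof of Theorem 3

A polynomial $H$ with nonnegative coefficients satisfies $|H(-1)|\le H(1)$. We show that this inequality fails for a whole class of Hankel determinants.

A *Pick function* is a holomorphic function on the upper half-plane with nonnegative imaginary part. By Nevanlinna's theorem, it has the form
$$b_0+b_1t+\int_{\mathbb R}\Big(\frac1{s-t}-\frac s{1+s^2}\Big)dm(s),\tag{12}$$
with $b_0$ real, $b_1\ge0$ and $m$ a positive measure. It extends holomorphically across an open interval, with real values there, exactly when $m$ vanishes on that interval.

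**Theorem 5.** Let $R,L>0$. Let $g$ be a Pick function that extends holomorphically, with real values, across $(-\infty,R)$, but has no holomorphic extension to a neighbourhood of $R$. Suppose that
$$g(0)=0,\qquad g(R-)=1,\qquad g(-L)=-1.$$
Put
$$P_n(x)=n!\,[t^n]\frac1{1-xg(t)},\qquad H_n(x)=\det\big(P_{i+j+1}(x)\big)_{0\le i,j<n}.$$
Then, with $\vartheta=\pi R/(R+L)$,
$$\liminf_{n\to\infty}\left(\frac{|H_n(-1)|}{H_n(1)}\right)^{1/n^2}\ge\frac{\vartheta}{\sin\vartheta}>1.$$

*Proof.* For a weight $W\ge0$ on $\mathbb R$, let $D_n(W)=\det\big(\int\xi^{i+j}W(\xi)\,d\xi\big)_{0\le i,j<n}$. This is a Gram determinant, so it increases with the underlying measure. Also $D_n(cW)=c^nD_n(W)$. Put $\Pi_n=\prod_{j<n}j!^2$.

**Comparison weights.** Suppose $M(t)=\int e^{t\xi}W(\xi)\,d\xi$ satisfies $(\log M)''=M^2$. The determinants $\tau_n=\det(M^{(i+j)})_{0\le i,j<n}$ satisfy the Desnanot–Jacobi identity
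$$\tau_{n+1}\tau_{n-1}=\tau_n^2(\log\tau_n)''.$$
Induction gives $\tau_n=\Pi_nM^{n^2}$, so $D_n(W)=\Pi_nM(0)^{n^2}$.

We apply this to a Laguerre weight and a Meixner–Pollaczek weight:
$$W_\gamma(\xi)=e^{-\gamma\xi}\mathbf 1_{\xi>0},\qquad W_{\alpha,\beta}(\xi)=\frac1{e^{\alpha\xi}+e^{-\beta\xi}}.$$
Their transforms are $1/(\gamma-t)$ and $k/\sin(k(\alpha-t))$, where $k=\pi/(\alpha+\beta)$. Both satisfy the differential equation. We recover the classical evaluations
$$D_n(W_\gamma)=\Pi_n\gamma^{-n^2},\qquad D_n(W_{\alpha,\beta})=\Pi_nB^{n^2},\qquad B=\frac{k}{\sin k\alpha}.\tag{13}$$

**Upper bound at $x=1$.** The function $g$ is strictly increasing on $(-\infty,R)$. Hence $1/(1-g)$ is a Pick function whose measure $m_+$ is supported on $[R,\infty)$. For $t>0$, (12) gives
$$b_1t+\int\Big(\frac1s-\frac1{s+t}\Big)dm_+(s)=1-\frac1{1-g(-t)}\le1.$$
So $b_1=0$ and $\int s^{-1}dm_+\le1$. Expanding (12) at zero, we obtain
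$$P_{n+1}(1)=(n+1)!\int s^{-n-2}dm_+(s)=\int_0^\infty\xi^nW_+(\xi)\,d\xi,$$
where $W_+(\xi)=\xi\int e^{-s\xi}dm_+(s)>0$.

Fix $0<\gamma<R$. Since $\xi e^{-(s-\gamma)\xi}\le1/(s-\gamma)$, we have $W_+\le CW_\gamma$. Therefore
$$0<H_n(1)\le C^n\Pi_n\gamma^{-n^2}.\tag{14}$$

**Lower bound at $x=-1$.** The function $-1/(1+g)$ is also a Pick function. Its measure $m_-$ is supported on $\{-L\}\cup[R,\infty)$ and has an atom at the pole $-L$. Moreover, $R$ belongs to the support. Otherwise $-1/(1+g)$ would extend holomorphically to $R$ with value $-1/2$, and then $g$ would extend too.

By (12), now with the constant $b_1\ge0$ of this function,
$$-P_{n+1}(-1)=b_1\delta_{n,0}+(n+1)!\int s^{-n-2}dm_-(s).$$
These are the moments of the positive measure $b_1\delta_0+W_-(\xi)\,d\xi$ on the whole real line, where
$$W_-(\xi)=\begin{cases}\xi\displaystyle\int_{[R,\infty)}e^{-s\xi}\,dm_-(s),&\xi>0,\\[2mm] m_-(\{-L\})\,|\xi|\,e^{-L|\xi|},&\xi<0.\end{cases}$$

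Fix $\alpha>R$ and $\beta>L$. The interval $[R,(R+\alpha)/2]$ has positive $m_-$-measure, so $W_-(\xi)\ge c\,\xi^2W_{\alpha,\beta}(\xi)$.

The matrix defining $D_n(\xi^2W)$ is obtained from the one defining $D_{n+1}(W)$ by deleting the first row and column. Fischer's inequality for positive definite matrices gives $D_{n+1}(W)\le D_1(W)\,D_n(\xi^2W)$. With (13), this yields
$$|H_n(-1)|\ge c^n\,\Pi_{n+1}B^{(n+1)^2-1}\ge(cB^2)^n\,\Pi_nB^{n^2}.\tag{15}$$

By (14) and (15), the lower limit in the theorem is at least $\gamma B$. Letting $\gamma\uparrow R$, $\alpha\downarrow R$ and $\beta\downarrow L$ gives $\gamma B\to\vartheta/\sin\vartheta$. ∎

*Proof of Theorem 3.* We have $T(t)=-W_0(-t)$, where $W_0$ is the principal branch of Lambert's function. This branch is a Pick function, holomorphic off $(-\infty,-1/e]$ and real on $(-1/e,\infty)$ [4, 5]. Hence $T$ is a Pick function, holomorphic and real on $(-\infty,1/e)$.

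The Taylor series of $T$ has nonnegative coefficients and radius $1/e$, so $T$ is singular at $1/e$. From $t=Te^{-T}$ we get $T(1/e)=1$ and $T(-e)=-1$. Theorem 5 therefore applies with $R=1/e$, $L=e$ and $\vartheta=\pi/(1+e^2)$. It gives $|H_n(-1)|>H_n(1)$ for all sufficiently large $n$, and each such $H_n$ has a negative coefficient. ∎
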